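# Upward pointset embeddings of planar *st*-graphs: the exponent is 2k, up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alegría et al. showed that upward pointset embeddability of an $n$-vertex planar $st$-graph whose largest $st$-cutset has size $k$ can be tested in $O(n^{4k})$ time. They asked whether the problem is fixed-parameter tractable in $k$. We reduce the exponent from $4k$ to $2k-1$, for both testing and enumeration. We also prove that, under the Strong Exponential Time Hypothesis, it cannot be reduced below $2k-15$. Finally, the problem is XNLP-complete in $k$, which answers their question negatively unless FPT = W[1]. The lower bounds hold for graphs of maximum degree 3 and points in general position.

## 1. Introduction

A *planar $st$-graph* is a simple acyclic digraph with one source $s$ and one sink $t$ that has a planar embedding with $s$ and $t$ on the outer face. Let $G$ be such a graph with $n$ vertices, and let $S$ be a set of $n$ points with distinct $y$-coordinates, or *heights*. An *upward pointset embedding* (UPSE) of $G$ on $S$ is a planar straight-line drawing that maps $V(G)$ bijectively to $S$ and directs every edge upward. **UPSE Testing** asks whether one exists.

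An *$st$-cutset* is the set of edges leaving a nonempty proper vertex subset that is closed under taking predecessors. Both sides of such a cut are connected, so this agrees with the definition in [1]. Throughout, $k$ bounds the size of all $st$-cutsets of $G$.

### Previous results

Kaufmann, Mchedlidze and Symvonis [4] proved that UPSE Testing is NP-hard for planar $st$-graphs and polynomial for convex point sets. Alegría, Caroppo, Da Lozzo, D'Elia, Di Battista, Frati, Grosso and Patrignani [1] proved NP-hardness for unions of internally disjoint $st$-paths. They also gave the following bounds, which to my knowledge are the best known in terms of $k$:

- testing in $O(n^{4k})$ time and $O(n^{3k})$ space;
- enumeration with $O(n)$ delay, using $O(kn^{4k}\log n)$ set-up time and space.

They left open whether the problem is fixed-parameter tractable in $k$. A recent parameterized study by Depian et al. [3] concerns a different problem, with undirected graphs and lists of admissible points.

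### New results

**Theorem 1.** For $k\ge2$, UPSE Testing for planar $st$-graphs can be solved in $O(10^k n^{2k-1})$ time and space. After preprocessing within these bounds, all UPSEs can be enumerated with $O(n)$ worst-case delay. Neither general position nor a fixed embedding is required.

Here geometric comparisons and pointer operations have unit cost. If $k=1$, then $G$ is a path and the problem is trivial.

**Theorem 2.** Assume the Strong Exponential Time Hypothesis (SETH). For every fixed $k\ge9$ and $\varepsilon>0$, UPSE Testing for planar $st$-graphs cannot be solved in time $O(n^{2k-15-\varepsilon}\,b^{O(1)})$, where $b$ is the maximum bit length of a coordinate.

**Theorem 3.** UPSE Testing for planar $st$-graphs, with rational coordinates and parameter $k$, is XNLP-complete. In particular, it is W[$i$]-hard for every $i$.

The hardness results in Theorems 2 and 3 hold even if $G$ has maximum degree 3 and no three points of $S$ are collinear.

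### Methods

As in [1], the algorithm sweeps a horizontal line and keeps track of an $st$-cutset. Instead of guessing where each cut edge ends, we keep the interval of directions still available to it. A related angular bound is used in [1] for monotone cycles. The main new observation is that the tails and intervals of all cut edges together are determined by a comparison pattern and at most $k-1$ integers (Lemma 5).

The lower bounds use long edges that each transmit two numbers. One is the position of the edge's tail in the plane. The other is the position of the edge along a directed path of $G$. Geometry enforces only inequalities between positions, in the spirit of Grid Tiling with $\le$ [5]. Encoding groups of Boolean variables as numbers is standard; see [6].

## 2. Sweeps

Let $p_1,\dots,p_n$ be the points in increasing order of height. When we say that a point is left or right of an upward curve, we compare them at the height of the point, and the comparison is strict.

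A *sweep of length $i$* consists of vertices $v_1=s,v_2,\dots,v_i$ and ordered edge lists $E_1,\dots,E_i$ such that:

- $E_1$ is an ordering of the out-edges of $s$.
- For $j\ge2$, the in-edges of $v_j$ form a nonempty contiguous block of $E_{j-1}$. The list $E_j$ is obtained by replacing this block with an ordering of the out-edges of $v_j$.

For each $e\in E_{j-1}$ outside the block, we *mark* the index $j$ as left of $e$ if the block precedes $e$, and as right of $e$ otherwise.

By induction, $v_1,\dots,v_j$ are distinct and form a set closed under predecessors, and $E_j$ lists exactly the edges leaving this set. Hence $|E_j|\le k$, and $v_j=t$ if and only if $j=n$.

Every upward planar drawing with distinct vertex heights, even one with curved edges, induces a sweep of length $n$: list the edges from left to right between consecutive heights. The marks of this sweep are the actual sides in the drawing.

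**Lemma 4.** The assignment $v_j\mapsto p_j$ gives a bijection between UPSEs and sweeps of length $n$ with the following property:

> (∗) For every edge $v_av_b$ and every $a<j<b$, the point $p_j$ lies on the side of the segment $p_ap_b$ given by its mark.

*Proof.* The sweep induced by a UPSE satisfies (∗).

Conversely, take a sweep satisfying (∗). Its drawing is upward, and no vertex lies in the interior of an edge. Two edges whose open height ranges are disjoint can meet only at a common endpoint.

Suppose the height ranges of edges $e$ and $f$ intersect in $[y(p_a),y(p_b)]$ with $a<b$. Both edges occur in $E_a,\dots,E_{b-1}$, always in the same order, say $e$ before $f$. Their horizontal difference $x_f(y)-x_e(y)$ is affine in $y$. At $y(p_a)$ it is zero if they share their tail, and otherwise it is positive by (∗). The same holds at $y(p_b)$ with heads in place of tails. Since $G$ is simple, the two values are not both zero, so the difference is positive in between.

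Thus the drawing is planar, and it induces the given sweep. ∎

## 3. The algorithm

For $a<j$, put
$$\operatorname{sl}(a,j)=\frac{x(p_j)-x(p_a)}{y(p_j)-y(p_a)}.$$
Consider a sweep of length $i$ and an edge $e$ with tail $v_a$, where $a\le i$. The *wedge* of $e$ is the open interval
$$\Bigl(\max_{j\text{ marked left of }e}\operatorname{sl}(a,j),\ \min_{j\text{ marked right of }e}\operatorname{sl}(a,j)\Bigr),$$
with $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. The sweep is *feasible* if

- every edge of $E_i$ has a nonempty wedge, and
- for every edge $v_av_b$ with $b\le i$, its wedge contains $\operatorname{sl}(a,b)$.

Prefixes of feasible sweeps are feasible. For length $n$, feasibility is exactly (∗).

The *state* of a feasible sweep of length $i<n$ is the list $E_i$, together with the tail index and the wedge of each of its edges.

**Lemma 5.** There are at most $9^k n^{2k-1}$ states, over all lengths.

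*Proof.* Let $E_i=(e_1,\dots,e_h)$. This list determines $i$, which is the size of the component of $s$ in $G-E_i$. Let $a_j$ be the tail index of $e_j$, and let $L_j\subseteq\{a_j+1,\dots,i\}$ be the set of indices marked left of $e_j$. The remaining indices in that range are marked right, so $a_j$ and $L_j$ determine the wedge.

Add two sentinels with $a_0=a_{h+1}=0$, $L_0=\emptyset$ and $L_{h+1}=\{1,\dots,i\}$. We claim that, for $0\le j\le h$,
$$L_j\text{ and }L_{j+1}\text{ agree on all indices greater than }\max(a_j,a_{j+1}).\tag{1}$$
Otherwise, some block between $e_j$ and $e_{j+1}$ was replaced while both were present. (For a sentinel, read "before $e_1$" or "after $e_h$".) Since $t$ has not been placed, every block is replaced by a nonempty block. Some edge would therefore still lie between them in $E_i$, a contradiction.

We now encode the state. Record the list, and record for each $1\le j<h$ whether $a_j$ is less than, equal to or greater than $a_{j+1}$. By (1), consecutive entries with equal tail indices have equal sets. Merge each such run into one entry, leaving $h'\le h$ entries between the sentinels.

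Call an entry a *valley* if both its neighbours have larger tail indices, a *peak* if both have smaller ones, and a *step* otherwise. The sentinels are lower than all entries, so there is exactly one more peak than there are valleys. Record

- $a_j$ and $|L_j|$ for each valley;
- $a_j$ for each step;
- nothing for a peak.

These are $h'-1$ integers in $\{0,\dots,n-1\}$. They determine all tail indices and sets, as follows.

*Valleys.* The wedge is nonempty, so $L_j$ consists of the $|L_j|$ indices $m\in\{a_j+1,\dots,i\}$ with the smallest values $\operatorname{sl}(a_j,m)$. There is no tie at the threshold.

*Steps.* Process these in increasing order of tail index. The lower neighbour of a step is not a peak, so its set is already known. By (1), restricting that set to indices greater than $a_j$ gives $L_j$.

*Peaks.* Neither neighbour is a peak, so the sets $L^-$ and $L^+$ of the left and right neighbours are known. Both neighbours were already present when $v_{a_j}$ was placed between them. Hence $a_j\in L^+\setminus L^-$. By (1), $L^-$ and $L^+$ agree on all larger indices. Therefore
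$$a_j=\max(L^+\setminus L^-),$$
and (1) then gives $L_j$.

Since $G$ has fewer than $3n$ edges, the number of states is at most
$$\sum_{h=1}^k(3n)^h\,3^{h-1}\,n^{h-1}\le 9^kn^{2k-1}.\qquad∎$$

**Proof of Theorem 1.** Precompute the ranks of all slopes in $O(n^2\log n)$ time. The initial states are the orderings of the out-edges of $s$, with tail index 1 and wedge $\mathbb R$. We generate all other states by increasing length.

From a state of length $i$ there are at most $k$ candidates $v$ for the next vertex, namely the heads of the listed edges. For each candidate, do the following in $O(k)$ time.

1. Check that all in-edges of $v$ are present and contiguous.
2. For each of them, with tail index $a$, check that its wedge contains $\operatorname{sl}(a,i+1)$.
3. Update the wedges of the other edges with the mark of $i+1$, and check that they remain nonempty.

If the checks succeed, create an *intermediate node*: the updated list with the block replaced by the symbol $v$. Remove duplicate intermediate nodes of this length by radix sort. Then expand each intermediate node by replacing $v$ with every ordering of its out-edges, giving them tail index $i+1$ and wedge $\mathbb R$. The node for $v=t$ is the final node.

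The checks are exactly the conditions for the extended sweep to be feasible, and they depend only on the state. By Lemma 4, paths from initial states to the final node correspond bijectively to UPSEs.

Each state has at most $k$ intermediate successors. Each non-initial state has exactly one intermediate predecessor, obtained by collapsing the edges with the largest tail index. By Lemma 5, the total time and space are
$$O(k^2\,9^kn^{2k-1}+kn^2+n^2\log n)=O(10^kn^{2k-1}).$$

For enumeration, delete all nodes that cannot reach the final node, and list the remaining paths depth-first. Paths have length $O(n)$ and there are no dead ends, so the delay is $O(n)$. ∎

## 4. Encoding arc systems as UPSE instances

Both lower bounds pass through the following arithmetic problem.

An *arc system* has *sites* $1,\dots,T$, partitioned into pairs called *arcs*. An arc $e$ *opens* at site $\sigma(e)$ and *closes* at site $\tau(e)>\sigma(e)$. Each arc has

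- a side, left or right;
- a nonempty finite interval $I_e$ of integers;
- a relation $R_e\subseteq\mathbb Z^2$ that is *monotone*: if $(a,b)\in R_e$, $a'\le a$ and $b'\ge b$, then $(a',b')\in R_e$.

Arcs on the same side must not *interlace*, that is, we never have $\sigma(e)<\sigma(f)<\tau(e)<\tau(f)$ for two of them.

Given values $u_e\in I_e$, the *load* after site $\nu$ is the sum of the values of the open arcs:
$$\lambda_\nu=\sum_{e:\ \sigma(e)\le\nu<\tau(e)}u_e .$$
The values form a *solution* if
$$(\lambda_{\sigma(e)},\ \lambda_{\tau(e)-1})\in R_e\qquad\text{for every arc }e.$$
Thus an arc compares the load just after it opens with the load just before it closes.

The *width* $w$ is the maximum number of simultaneously open arcs. The *size* is $U=\sum_e|I_e|$.

**Proposition 6.** From an arc system one can construct an instance $(G,S)$ that has a UPSE if and only if the system has a solution. Moreover:

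- $G$ is a planar $st$-graph of maximum degree 3, with $n=O(TU)$ vertices and $st$-cutsets of size at most $w+3$.
- $S$ is in general position and has rational coordinates of $O(T\log 2U)$ bits.
- The construction takes $n\cdot(T\log 2U)^{O(1)}$ time, counting a membership query to a relation as one step.

The rest of this section proves the proposition.

Translating the intervals changes each load by a constant, which can be absorbed into the relations. So assume $I_e=\{0,\dots,M_e\}$. Then $U=\sum_e(M_e+1)$. Put $L=7U$.

We describe the construction and the arguments for a left arc. For a right arc, reflect its points in the $y$-axis and exchange "left" and "right".

### 4.1 The points

Let $\Lambda$ be the least power of two with $\Lambda\ge8TL$. Fix a left arc $e$ with sites $\sigma<\tau$. Put
$$W=\Lambda^\tau,\qquad \eta=\frac1{8T(L+1)}.$$
For $1\le j\le L$, let $F(j)$ be the largest $i\in\{1,\dots,L\}$ with $(i-3U,j-3U)\in R_e$, or 0 if there is none. By monotonicity, $F$ is nondecreasing and can be computed by binary search. Put
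$$\theta_j=W+F(j)+\frac j{L+1},\qquad h_j=\frac{\tau-\sigma}{1-\eta(\theta_j-W)}.$$
Both sequences are strictly increasing, and $\tau-\sigma<h_j<\tau-\sigma+\frac14$.

Site $\sigma$ receives the points
$$a_i=\Bigl(1,\ \sigma-\frac1{W+i}\Bigr),\qquad g=(0,\sigma),\qquad c_i=\Bigl(1,\ \sigma+\frac i{4L}\Bigr)\qquad(1\le i\le L).$$
Site $\tau$ receives the points
$$b_j=(-\theta_jh_j,\ \sigma+h_j)\qquad(1\le j\le L).$$
Write $A=\{a_i\}$, $C=\{c_i\}$ and $B=\{b_j\}$.

All points of a site $\nu$ have height within $\frac14$ of $\nu$. From bottom to top, site $\sigma$ consists of $a_1,\dots,a_L,g,c_1,\dots,c_L$, and site $\tau$ consists of $b_1,\dots,b_L$. The set $A\cup C$ lies on the line $x=1$. The set $B$ lies on the line $(1+\eta W)(y-\sigma)+\eta x=\tau-\sigma$.

**Lemma 7.** After a small horizontal perturbation, $S$ is in general position and the following hold for every left arc.

- **(G1)** If $z\in S$ is above $g$ and belongs to a site before $\tau$, then $g$ is left of $a_iz$ for every $i$.
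- **(G2)** If $(i-3U,j-3U)\notin R_e$, then $g$ is left of $a_ib_j$. Otherwise, every point of $S$ strictly between $a_i$ and $b_j$ in height is right of $a_ib_j$.
- **(G3)** For $i<j$, the point $a_j$ is right of $a_ig$, and $c_i$ is right of $gc_j$.
- **(G4)** For any three points of $A\cup C$, or any three points of $B$, the middle one in height is left of the segment joining the other two.

*Proof.* We first check (G1)–(G3) before perturbing. Property (G3) is immediate.

For $z\ne g$, put $\theta(z)=-x(z)/(y(z)-\sigma)$. Then $\theta(a_i)=W+i$ and $\theta(b_j)=\theta_j$. For $z$ above $g$, the point $g$ is left of $a_iz$ if $\theta(z)<W+i$, and right of it if $\theta(z)>W+i$.

Points of $C$ have $\theta(z)<0$. A point at a site strictly between $\sigma$ and $\tau$ has $|x(z)|\le2T\Lambda^{\tau-1}\le W/4$ and $y(z)-\sigma\ge\frac34$, so $\theta(z)<W$. This proves (G1).

We never have $\theta_j=W+i$, and
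$$\theta_j>W+i\iff i\le F(j)\iff(i-3U,j-3U)\in R_e.$$
This gives the side of $g$ in (G2). Suppose that $g$ is right of $a_ib_j$. The points of $A$ above $a_i$ are also right of this segment, because $x(b_j)<0$. Every point $z$ between $g$ and $b_j$ in height has $\theta(z)<\theta_j$. It is therefore right of $gb_j$, and hence right of $a_ib_j$. This proves (G2).

Now suppose that all numerators and denominators are at most $2^\ell$ in absolute value, where $\ell=O(T\log2U)$. Every nonzero orientation determinant then has absolute value at least $2^{-6\ell}$. Changing each $x$-coordinate by at most $\delta y^2$ changes such a determinant by at most $3\delta(T+1)^3$. So a suitable $\delta=2^{-O(\ell)}$ preserves all nonzero orientations.

Add $\delta y^2$ to the $x$-coordinates of the points of left arcs, and subtract it for right arcs. This preserves (G1)–(G3) and gives (G4), by strict convexity of $y^2$.

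Finally, add $\delta'y^2$ to every $x$-coordinate, choosing $\delta'$ in the same way for the new coordinates. The determinant of any remaining collinear triple becomes $\pm\delta'$ times the Vandermonde determinant of its heights, which is nonzero. The coordinates still have $O(\ell)$ bits. ∎

### 4.2 The graph

Let $n=|S|=(3L+1)T/2$. Start with a directed $st$-path on $n-U$ vertices, called the *spine*, numbered from 1. For a spine vertex $v$, let $v^-$ be its predecessor on the spine, and let $v^+$ and $v^{++}$ be the next two spine vertices.

Let $n_\nu$ be the number of points at sites before $\nu$, and put
$$K_\nu=|\{e:\sigma(e)<\nu\}|+\sum_{e:\ \tau(e)<\nu}M_e .$$
Then $0\le K_\nu\le U$. For each arc $e$ with sites $\sigma<\tau$, select three spine vertices:

| vertex | number on the spine |
|---|---|
| $\alpha$ | $n_\sigma-K_\sigma+3U$ |
| $\gamma$ | $n_\sigma-K_\sigma+(L+1)+3U$ |
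| $\beta$ | $n_\tau-K_\tau+3U$ |

Attach three directed paths:

- the *main path* $P_e$ from $\alpha$ to $\beta$, with $M_e$ new internal vertices;
- the *tent* from $\alpha^+$ to $\gamma$, with one new internal vertex, its *apex*;
- the *brace*, a single edge from $\alpha^-$ to $\alpha^{++}$.

In total this adds exactly $U$ vertices. In any upward placement of $G$ on $S$, spine vertex number $m$ therefore has height rank between $m$ and $m+U$. Since $L=7U$, every upward placement satisfies
$$\alpha^-,\alpha,\alpha^+,\alpha^{++}\in A,\qquad \gamma^-,\gamma\in C,\qquad \beta^-,\beta\in B.\tag{2}$$
The same inequalities show that all selected spine vertices exist and that all attachment vertices are distinct. So $G$ has maximum degree 3.

Draw the spine vertically. Draw each main path and tent on the side of its arc, and each brace on the opposite side. Paths on the same side do not interlace, so they can be drawn as disjoint upward curves. We call this the *reference drawing*. It shows that $G$ is a planar $st$-graph. It can be realized with any vertex heights that increase along edges.

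An $st$-cutset contains exactly one spine edge, one edge of each attached path spanning that spine edge, and nothing else. At most $w$ main paths, one tent and one brace span a spine edge. So every $st$-cutset has size at most $w+3$.

### 4.3 A UPSE gives a solution

In a UPSE, each attached path lies on one side of the spine. Two attached paths whose endpoints interlace lie on opposite sides, since otherwise they would cross. Fix a left arc $e$.

*Step 1: the sides are forced.* By (2) and (G4), $\alpha$ is left of the brace. So the brace is right of the spine. It interlaces both $P_e$ and the tent, so these are left of the spine.

*Step 2: the apex is at $g$.* Otherwise all three vertices of the tent lie in $A\cup C$. By (G4), the spine vertex $\gamma^-$ is then left of the tent, contradicting Step 1.

*Step 3: $P_e$ goes directly from $A$ to $B$.* The tent is disjoint from $P_e$ and lies within its height range. Its endpoint $\alpha^+$ is right of $P_e$. Hence the whole tent, including $g$, is right of $P_e$.

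The edge of $P_e$ that passes the height of $g$ starts at some $a_i$ and ends no higher than $\beta$. By (G1), it ends at some $b_j$. By (G2),
$$(i-3U,\ j-3U)\in R_e.\tag{3}$$
In particular, all vertices of $P_e$ lie in $A\cup B$. Let $u_e\in\{0,\dots,M_e\}$ be the number of its internal vertices in $A$.

*Step 4: computing $i$ and $j$.* Steps 2 and 3 hold for all arcs, so every point of $A\cup B$ not used by $P_e$ is a spine vertex. An edge of $P_e$ within $A$ or within $B$ cannot skip a point: by (G4), the skipped spine vertex would be left of $P_e$. Thus $P_e$ uses consecutive points of $A$ and consecutive points of $B$.

Exactly $K_\nu+\lambda_{\nu-1}$ non-spine vertices lie at sites before $\nu$. Consequently $\alpha$ is at $a_{3U+\lambda_{\sigma-1}}$, and
$$i=3U+\lambda_{\sigma-1}+u_e=3U+\lambda_\sigma .$$
Below $b_j$ lie exactly the $n_\tau-K_\tau+3U-1$ spine vertices preceding $\beta$, together with $K_\tau+\lambda_{\tau-1}$ other vertices. Hence
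$$j=3U+\lambda_{\tau-1}.$$
By (3), the values $u_e$ form a solution.

### 4.4 A solution gives a UPSE

Given a solution, place the following vertices for each arc $e$:

- the apex at $g$;
- the first $u_e$ internal vertices of $P_e$ on consecutive points of $A$, starting immediately after $a_{3U+\lambda_{\sigma-1}}$;
- the other $M_e-u_e$ internal vertices on consecutive points of $B$, starting at $b_{3U+\lambda_{\tau-1}}$.

Place the spine on the remaining points in order of height. The count in Step 4 puts $\alpha$ at $a_{3U+\lambda_{\sigma-1}}$ and $\beta$ at $b_{3U+\lambda_{\tau-1}+M_e-u_e}$. It also puts $\alpha^+$ in $A$ and $\gamma$ in $C$. So the placement is upward.

Take the sweep of the reference drawing with these heights. By Lemma 4, it suffices to check that every point skipped by an edge lies on the same side of that edge as in the reference drawing. For a left arc, the edges that can skip points are the following.

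- **The spine edges $\alpha\alpha^+$ and $\beta^-\beta$.** They skip only internal vertices of $P_e$, which must be on their left. This holds by (G4).
- **The spine edge drawn as $a_Lc_1$.** It skips only the apex, which must be on its left. This holds by (G1).
- **The brace.** It skips $\alpha$, $\alpha^+$ and internal vertices of $P_e$, all of which must be on its left. This holds by (G4).
- **The two tent edges.** They skip only spine vertices, which must be on their right. This holds by (G3).
- **The edge of $P_e$ from $a_{3U+\lambda_\sigma}$ to $b_{3U+\lambda_{\tau-1}}$.** Each skipped vertex is a spine vertex, the apex of $e$, or a vertex of an arc with a site strictly between $\sigma$ and $\tau$. Such an arc is a right arc or a left arc nested inside $e$. So all skipped vertices must be on the right. This holds by (G2), since $(\lambda_\sigma,\lambda_{\tau-1})\in R_e$.

Right arcs are symmetric, and all other edges join points that are consecutive in height. The drawing is therefore a UPSE. This proves Proposition 6. ∎

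## 5. Storing $r$ counters in width $r/2+4$

A *test* on $r$ counters is a tuple of functions $\varphi_1,\dots,\varphi_r:\mathbb Z\to\mathbb Z$ such that each map $z\mapsto z+\varphi_j(z)$ is nondecreasing. A vector $x\in\mathbb Z^r$ *passes* the test if $\sum_j\varphi_j(x_j)\le0$. We use three kinds of tests:

- $\sum_jx_j\le0$, given by $\varphi_j(z)=z$;
- $\sum_jx_j\ge0$, given by $\varphi_j(z)=-z$;
- the *clause test* "$x_j\in Z_j$ for some $j$", for arbitrary sets $Z_j\subseteq\mathbb Z$. It is given by $\varphi_1=1-\mathbf 1_{Z_1}$ and $\varphi_j=-\mathbf 1_{Z_j}$ for $j>1$.

Vectors are compared coordinatewise.

**Proposition 8.** Let $r\ge2$ be even. Consider a sequence of $d\ge1$ tests whose functions all map $\{-N,\dots,N\}$ into itself, where $N\ge1$. There is an explicit arc system with $O(rd)$ sites, size $O(r^2dN)$ and width at most $r/2+4$ that has the following properties.

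**(a)** If it has a solution, then there are $x^1\le\dots\le x^d$ in $\mathbb Z^r$ such that $x^m$ passes test $m$ for every $m$.

**(b)** Suppose such vectors exist in $\{-N,\dots,N\}^r$, and each difference $x^m_{2i-1}-x^m_{2i}$ is independent of $m$. Then the system has a solution.

We use two types of arcs. A *free* arc has interval $\{-10rN,\dots,10rN\}$. A *zero* arc has interval $\{0\}$, so it compares loads without changing them.

We write the relation of an arc as a condition on $(a,b)$, where $a$ is the load just after it opens and $b$ is the load just before it closes. An arc with no stated condition has relation $\mathbb Z^2$. All conditions below are monotone.

### 5.1 Storage

Create consecutive *rows* $0,\dots,2d$. Each row has sites called *junctions*, labelled $1,\dots,r$. They occur in increasing order in odd rows and in decreasing order in even rows.

For $0\le\rho<2d$ and every $j\equiv\rho\pmod2$, join junction $j$ of row $\rho$ to junction $j$ of row $\rho+1$ by a free arc, called a *wire*. It is a left arc if $\rho$ is odd and a right arc if $\rho$ is even. If $1\le\rho\le2d-2$, its condition is $a\le b$. Delete the unused junctions of rows $0$ and $2d$.

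Wires opening in the same row are nested. Wires on the same side that open in different rows are disjoint. Between two rows, exactly $r/2$ wires are open. Within each of the rows $1,\dots,2d-1$, openings and closings alternate. So at most $r/2+1$ wires are ever open.

In row $\rho$, where $1\le\rho\le2d-1$, *zone* $j$ is the stretch between junctions $j$ and $j+1$. Zones $0$ and $r$ are the stretches at the two ends of the row, next to junctions $1$ and $r$ respectively. Let $z^\rho_j$ be the sum of the values of the wires open in zone $j$. Rows $\rho$ and $\rho+1$ share zone $r$ if $\rho$ is odd, and zone $0$ if $\rho$ is even.

We will insert further arcs, but any of them that spans a junction will be a zero arc. So the loads immediately before and after a junction are the numbers $z^\rho_j$ of the adjacent zones.

**Lemma 9.** Every solution satisfies $z^\rho_j\le z_j^{\rho+1}$ for $1\le\rho\le2d-2$ and $0\le j\le r$.

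*Proof.* Take a wire that opens at junction $j$ of row $\rho$. The two rows pass this junction in opposite directions, one adding the wire's value and the other subtracting it. Therefore
$$z^\rho_j-z^\rho_{j-1}=z^{\rho+1}_j-z^{\rho+1}_{j-1}.$$
The condition of the wire says that $z_j$ does not decrease if $\rho$ is odd, and that $z_{j-1}$ does not decrease if $\rho$ is even. By the equation, neither decreases. These pairs of zones cover all zones except the shared one, whose value is unchanged. ∎

Conversely, take vectors as in (b). Write $\delta_i=x^m_{2i-1}-x^m_{2i}$ and put $x^m_0=\sum_i\delta_i$. Assign values to the wires as follows:

- Every wire at junction $2i$ gets $\delta_i$.
- The wire opening at an odd junction $j$ of row $2m-1$ gets $x^m_j-x^m_{j-1}$.

These values lie in the free interval. At the start of row $2m-1$, the open wires sum to $x^m_0$. Passing the junctions one at a time gives $z_j^{2m-1}=x_j^m$ for all $j$. For $m<d$, it also gives $z_j^{2m}=x_j^m$. Since $x^m\le x^{m+1}$, all wire conditions hold.

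It remains to insert arcs into row $2m-1$ that enforce test $m$ on $(z_1^{2m-1},\dots,z_r^{2m-1})$.

### 5.2 Adders

Let $H$ be an open zero arc. An *adder from $H$ to $H'$* consists of six consecutive sites:
$$\text{open }X,\quad\text{close }H,\quad\text{open }Y,\quad\text{close }X,\quad\text{open }H',\quad\text{close }Y.$$
Here $X$ and $Y$ are new free arcs and $H'$ is a new zero arc. The arc $Y$ is on the side of $H$, while $X$ and $H'$ are on the opposite side. Among these four arcs, those on the same side are disjoint, and at most two are open at once.

Let $y$, the *base*, be the total value of all other open arcs. Define
$$p=y+u_X,\qquad q=y+u_Y .$$
The *input* $p$ is the load just before $H$ closes. The *output* $q$ is the load just after $H'$ opens. The arc $X$ compares the loads $(p,\ p+q-y)$, and $Y$ compares $(p+q-y,\ q)$. We use two versions:

- In a *plus-adder*, $X$ has condition $2a\le b$. This is equivalent to $q\ge p+y$.
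- In a *minus-adder*, $Y$ has condition $a\le2b$. This is equivalent to $q\ge p-y$.

Any integers $p,q$ satisfying the relevant inequality can be realized, provided $p-y$ and $q-y$ lie in the free interval.

### 5.3 Tests

Fix an odd row, with test $(\varphi_1,\dots,\varphi_r)$ and zone values $z_j$. Open a zero arc $H_1$ on the right, immediately before junction 1. For $j=1,\dots,r$, insert the following sites immediately after junction $j$.

1. Open a zero arc $D_j$ on the side of $H_j$. Open a free arc $V_j$ on the opposite side. Close $D_j$.
2. Insert a plus-adder from $H_j$ to $H_j'$.
3. Insert a plus-adder from $H'_j$ to $H''_j$.
4. Close $V_j$.
5. Insert a minus-adder from $H_j''$ to $H_{j+1}$.

After the last of these, close $H_{r+1}$. The zero arcs have the following conditions.

| arc | condition |
|---|---|
| $D_j$ | $a+\varphi_j(a)\le b$ |
| $H_1$ | $0\le b$ |
| $H_j$ for $2\le j\le r$ | $2a\le b$ |
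| $H_j'$ | $a\le b$ |
| $H_j''$ | $a\le2b$ |
| $H_{r+1}$ | $a\le0$ |

**The result is an arc system of the claimed width.** Each adder switches sides. So $H_j$ is a right arc for odd $j$ and a left arc for even $j$. For $j\le r$, it spans only junction $j$, whose wire is on the opposite side. No other new arc spans a junction.

The arc $D_j$ is nested in $H_j$. The arc $V_j$ interlaces only $D_j$, $H_j$ and $H_j''$, all of which are on the side opposite to $V_j$. All remaining interlacings occur within adders, between arcs on opposite sides.

At most three new arcs are open at once, so the width is at most $r/2+4$. There are $O(rd)$ arcs in total, each with an interval of size $O(rN)$.

**A solution passes the test.** Let $v_j$ be the value of $V_j$. The arc $D_j$ compares $(z_j,\ z_j+v_j)$, so $v_j\ge\varphi_j(z_j)$.

Put $Q_0=0$, and let $Q_j$ be the load just after $H_{j+1}$ opens. The three adders in zone $j$ have bases $z_j+v_j$, $z_j+v_j$ and $z_j$. Write their inputs and outputs as $(p,q)$, $(p',q')$ and $(p'',Q_j)$. The conditions of the adders and of $H_j,H_j',H_j''$ are exactly
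$$
\begin{aligned}
p&\ge2Q_{j-1}, & q&\ge p+z_j+v_j,\\
p'&\ge q, & q'&\ge p'+z_j+v_j,\\
2p''&\ge q', & Q_j&\ge p''-z_j .
\end{aligned}\tag{4}
$$
They imply $Q_j\ge Q_{j-1}+v_j\ge Q_{j-1}+\varphi_j(z_j)$. The condition of $H_{r+1}$ is $Q_r\le0$. Hence $\sum_j\varphi_j(z_j)\le0$. Together with Lemma 9, this proves (a).

**A passed test can be realized.** Suppose all $|z_j|\le N$ for $1\le j\le r$, and the test is passed. Set $v_j=\varphi_j(z_j)$ and take equality throughout (4). All resulting numbers are integers, because $q'=2(Q_{j-1}+z_j+v_j)$. Also $Q_r=\sum_j\varphi_j(z_j)\le0$.

Inputs and outputs have absolute value at most $2rN+4N$, and bases at most $2N$. So all required values lie in the free interval. Together with the wire values from Section 5.1, this proves (b) and completes the proof of Proposition 8. ∎

Combining Propositions 6 and 8 gives UPSE instances of maximum degree 3, in general position, with
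$$n=O(r^3d^2N)\quad\text{and all $st$-cutsets of size at most }\ r/2+7.\tag{5}$$

## 6. The lower bounds

### Proof of Theorem 2

SETH implies that, for every $\delta>0$, satisfiability of CNF formulas $\Phi$ with $\mu$ variables cannot be decided in time $2^{(1-\delta)\mu}|\Phi|^{O(1)}$.

Fix $k\ge9$, put $r=2k-14$, and assume without loss of generality that $\varepsilon<1$. Split the variables of $\Phi$ into $r-1$ groups of size at most $\lceil \mu/(r-1)\rceil$. Encode the assignments of each group by integers in $\{0,\dots,N_0-1\}$, where $N_0=2^{\lceil\mu/(r-1)\rceil}$. Put $N=rN_0$, and use the following tests in order:

1. The test $\sum_jx_j\ge0$.
2. One clause test for each clause of $\Phi$. For $j<r$, the set $Z_j$ consists of the codes of the assignments of group $j$ that satisfy the clause. The set $Z_r$ is empty.
3. The test $\sum_jx_j\le0$.

Suppose $\Phi$ is satisfiable. Let $x_1,\dots,x_{r-1}$ encode a satisfying assignment, and put $x_r=-\sum_{j<r}x_j$. This one vector passes every test. By Proposition 8(b), the arc system has a solution.

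Conversely, a solution gives vectors $x^1\le\dots\le x^d$ with $\sum_jx^1_j\ge0\ge\sum_jx_j^d$. These vectors must all be equal, say to $x$. Assign group $j$ according to $x_j$ if that is a valid code, and arbitrarily otherwise. Since $x$ passes every clause test, this assignment satisfies $\Phi$.

By (5), we obtain an equivalent UPSE instance with cutsets of size at most $r/2+7=k$ and
$$n\le2^{\mu/(r-1)}|\Phi|^{O(1)}.$$
Its coordinates have $|\Phi|^{O(1)}$ bits, and it is constructed in time $2^{\mu/(r-1)}|\Phi|^{O(1)}$. Since $r-1=2k-15\ge3$, an algorithm with running time $O(n^{2k-15-\varepsilon}b^{O(1)})$ would decide $\Phi$ in time
$$2^{(1-\varepsilon/(r-1))\mu}\,|\Phi|^{O(1)},$$
contradicting SETH. ∎

### Proof of Theorem 3

XNLP is the class of parameterized problems that a nondeterministic algorithm can solve using simultaneously $f(k)|I|^{O(1)}$ time and $f(k)\log|I|$ space. Here $|I|$ is the input length and $f$ is computable.

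*Membership.* Guess one feasible sweep, one step at a time, and store only its current state. Each finite wedge endpoint is represented by a point index, so a state takes $O(k\log n)$ bits. Heights and slopes of rational points can be compared in logarithmic space. The running time is polynomial.

*Hardness.* We use the following result of Bodlaender, Groenland, Nederlof and Swennenhuis [2, Section 3.3].

> **Accepting NNCCM.** The input, in unary, consists of integers $\kappa,N$ and a sequence of checks $(c_1,c_2,r_1,r_2)\in\{1,\dots,\kappa\}^2\times\{0,\dots,N\}^2$. There are $\kappa$ counters, initially zero. Before each check, every counter may be increased to any value at most $N$. The check fails if counter $c_1$ equals $r_1$ and counter $c_2$ equals $r_2$. Deciding whether some run has no failing check is XNLP-complete with parameter $\kappa$, under parameterized logspace reductions.

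Put $r=2\kappa$. Represent each check by the clause test
$$x_{2c_1}\in\{0,\dots,N\}\setminus\{r_1\}\quad\text{or}\quad x_{2c_2}\in\{0,\dots,N\}\setminus\{r_2\}.$$
If $c_1=c_2$, use the union of the two sets.

Given an accepting run, let both $x^m_{2i-1}$ and $x^m_{2i}$ be the value of counter $i$ at check $m$. Then Proposition 8(b) applies.

Conversely, take the vectors from Proposition 8(a). Give counter $i$ the value $\min(N,\max(0,x^m_{2i}))$ at check $m$. These values are nondecreasing in $m$, and no check fails.

By (5), the resulting UPSE instance has polynomial size and parameter at most $\kappa+7$.

The reduction runs in logarithmic space. The sites follow a fixed repeating pattern. The graph, the relations and the numbers $F(j)$ are computed by counting and comparing polynomially bounded integers. Each coordinate is a fixed-size arithmetic expression in such integers and in powers of two with polynomially bounded exponents. It can therefore be written as an unreduced fraction in logarithmic space.

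Finally, XNLP-hardness implies W[$i$]-hardness for every $i$ [2]. ∎

## 7. Conclusion

Under SETH, for every $k\ge9$, the optimal exponent of UPSE Testing for planar $st$-graphs lies between $2k-15$ and $2k-1$. The exact additive constant remains open. It is also open whether the coefficient 2 is necessary for the subclass of graphs consisting of $k$ internally disjoint $st$-paths.
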